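\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\op}{\mathrm{op}}
\title{A converse to the one-sided Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(A\) be a countably generated complex algebra in which every prime
left ideal is an intersection of maximal left ideals. We prove that
every semiprime two-sided ideal of \(A\) is an intersection of kernels
of finite-dimensional irreducible representations. The same method
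shows that a countably generated algebra over an uncountable field of
characteristic zero has all its simple modules injective if and only
if it is von Neumann regular with Artinian primitive factors. We also
prove that a finitely generated complex algebra satisfies the
Nullstellensatz for bimodules exactly when its prime factors are PI.
Finally, we construct a countably generated complex domain that
satisfies the full left Nullstellensatz and contains a free algebra.
\end{abstract}

\maketitle

\section{Introduction}

In a finitely generated PI algebra over a field, every semiprime
two-sided ideal is an intersection of maximal ideals of finite
codimension \cite{AP}. Cimpri\v{c} and Sch\"otz \cite{CS} say that an
algebra satisfies the \emph{left Nullstellensatz} if it has the
following three properties.
\begin{enumerate}
\item[(a)] Semiprime left ideals are intersections of prime left ideals.
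\item[(b)] Prime left ideals are intersections of maximal left ideals.
\item[(c)] Maximal left ideals have finite codimension.
\end{enumerate}
A ring with property (b) is called \emph{left Jacobson}. Cimpri\v{c}
proved that finitely generated PI algebras have all three properties
\cite[Theorem~C]{CimpricPI}, and that (a) holds in every countably
generated algebra \cite[Corollary~1.3]{Cimpric}. Property (b) fails in
the first Weyl algebra in characteristic zero, by a computation with
its defining relation \cite{CS}. We ask what (b) implies about an
algebra when nothing is known about its relations.

Rings have an identity, and modules are unital left modules. A proper
left ideal \(L\) of \(A\) is \emph{prime} if \(aAb\not\subseteq L\) for
all \(a,b\notin L\). A left ideal \(L\) is \emph{semiprime} if
\(aAa\not\subseteq L\) for all \(a\notin L\). A nonzero module is
\emph{prime} if all its nonzero submodules have the same annihilator.
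A module \(M\) is \emph{semiprime} if \(N\cap\Ann(N)M=0\) for all
submodules \(N\). For submodules these terms refer to the quotient,
which is consistent with their use for left ideals
\cite[Lemma~3.1]{Cimpric}.

Property (b) makes no reference to dimension. Over \(\C\) it
nevertheless implies the conclusion of the Amitsur--Procesi theorem.

\begin{theorem}\label{main}
Let \(k\) be an uncountable field of characteristic zero and \(A\) a
left Jacobson \(k\)-algebra with \(\dim_kA<|k|\). Every semiprime
two-sided ideal of \(A\) is an intersection of ideals \(\mathfrak m\)
for which \(A/\mathfrak m\) is a matrix ring over an algebraic division
algebra. If \(k\) is algebraically closed or \(k=\mathbb R\), these
ideals have finite codimension.
\end{theorem}

In particular, the only simple countably generated complex algebras
with property (b) are the algebras \(M_n(\C)\).

A ring is a \emph{left V-ring} if its simple modules are injective, or
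equivalently if all its left ideals are intersections of maximal left
ideals. By a theorem of Kaplansky, the commutative V-rings are the
commutative von Neumann regular rings. Cozzens \cite{Cozzens}
constructed simple principal ideal domains that are V-rings and are
not regular. We show that under the hypotheses of Theorem~\ref{main}
Kaplansky's theorem extends to noncommutative algebras.

\begin{theorem}\label{thm:V}
Let \(k\) be an uncountable field of characteristic zero and \(A\) a
\(k\)-algebra with \(\dim_kA<|k|\). The following are equivalent.
\begin{enumerate}
\item \(A\) is a left V-ring.
\item \(A\) is a right V-ring.
\item \(A\) is von Neumann regular and its primitive factor rings are
Artinian.
\end{enumerate}
A finitely generated real or complex algebra is a left V-ring if and
only if it is finite-dimensional and semisimple.
\end{theorem}

Baccella \cite{Baccella} proved that V-rings with Artinian primitive
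factors are regular, and we use his result. The new point is that the
primitive factors must be Artinian. For group algebras, injective
simple modules were studied by Farkas and Snider \cite{FS} and by
Hartley \cite{Hartley}. Both theorems above rest on the following
source of simple modules that are not injective.

\begin{theorem}\label{thm:eigen}
Let \(k\) and \(A\) be as in Theorem~\ref{thm:V}, and let \(a\in A\) be
transcendental over \(k\). For all \(\mu\in k\), with at most
\(\max(\dim_kA,\aleph_0)\) exceptions, there is a simple \(A\)-module
that is not injective and on which \(a\) has the eigenvalue \(\mu\).
\end{theorem}

Theorem~\ref{main} raises the question whether polynomial identities
are necessary for the Nullstellensatz. We prove that they are in two
settings. A prime ideal \(\mathfrak p\) of a complex algebra \(A\) is
\emph{rational} if \(A/\mathfrak p\) has extended centroid \(\C\). It is
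\emph{locally closed} if it is not the intersection of the prime
ideals strictly containing it.

\begin{theorem}\label{thm:PI}
Let \(A\) be a complex algebra.
\begin{enumerate}
\item Suppose that \(A\) is finitely generated. Every semiprime
submodule of every finitely generated \(A\otimes A^{\op}\)-module is an
intersection of maximal submodules if and only if every prime factor
ring of \(A\) is PI.
\item Suppose that \(A\) is countably generated and that its rational
prime ideals are locally closed. Then \(A\) is left Jacobson if and
only if every prime factor ring of \(A\) is PI, and in that case \(A\)
satisfies the left Nullstellensatz.
\end{enumerate}
\end{theorem}

The hypothesis on prime ideals in (2) is part of the Dixmier--Moeglin
equivalence. It holds for enveloping algebras of finite-dimensional
Lie algebras and for many quantum algebras; see \cite{Bell}. It cannot
be omitted.

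\begin{theorem}\label{thm:example}
There is a countably generated complex domain that satisfies the left
Nullstellensatz and contains the free algebra
\(\C\langle x_1,x_2,\ldots\rangle\).
\end{theorem}

Section~\ref{sec:eigen} proves Theorem~\ref{thm:eigen}, and
Section~\ref{sec:converse} deduces Theorems~\ref{main} and~\ref{thm:V}.
Example~\ref{ex:charp} shows that all three fail in positive
characteristic. Theorems~\ref{thm:PI} and~\ref{thm:example} are proved
in Sections~\ref{sec:PI} and~\ref{sec:example}.
Remark~\ref{rem:open} states two questions that we leave open.

We will use two results of Amitsur \cite{Amitsur} on algebras of
dimension less than \(|k|\) over an uncountable field \(k\). Their
Jacobson radicals are nil, and the division algebras among them are
algebraic.

\section{Simple modules that are not injective}\label{sec:eigen}

In this section \(k\) is uncountable of characteristic zero and
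\(\dim_kA<|k|\). Put \(\kappa=\max(\dim_kA,\aleph_0)\). \emph{Almost
all} scalars means all but at most \(\kappa\) of them.

We take a simple module in which \(a\) has an indeterminate \(\lambda\)
as an eigenvalue, and differentiate it with respect to \(\lambda\).
This gives an extension of the module by itself, the algebraic form
of the Kodaira--Spencer class of a family. If the extension does not
split, it obstructs injectivity at almost every value of \(\lambda\).
If it splits, the splitting provides an operator that is not locally
finite, and this too obstructs injectivity.

\subsection{Injective modules of small dimension}

The first part of the next lemma uses the counting argument of
Lawrence \cite{Lawrence} and Megibben \cite{Megibben}.

\begin{lemma}\label{lem:small}
Let \(P\) be a finitely generated \(A\)-module and \(T\) an injective
simple \(A\)-module. Put \(H=\Hom_A(P,T)\), and for a submodule \(N\)
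of \(P\) put \(N^\perp=\{\varphi\in H:\varphi(N)=0\}\).
\begin{enumerate}
\item The subspaces \(N^\perp\) satisfy the descending chain condition.
\item For each \(\theta\in\operatorname{End}_A(P)\) and \(\varphi\in H\)
there is a nonzero \(g\in k[z]\) with \(\varphi\circ g(\theta)=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
We have \(\dim_kH\le\kappa\). Suppose that
\(N_1^\perp\supsetneq N_2^\perp\supsetneq\cdots\). Replacing \(N_i\) by
\(N_1+\cdots+N_i\), we may assume that the \(N_i\) increase. Let \(N\)
be their union and choose
\(\varphi_i\in N_i^\perp\setminus N_{i+1}^\perp\). For every sequence
\((c_i)\) in \(k\), the sum \(\sum c_i\varphi_i\) is finite on each
element of \(N\) and defines a homomorphism \(N\to T\). If \(c_i\) is the
first nonzero term, this homomorphism is nonzero on \(N_{i+1}\). Hence
\(k^{\mathbb N}\) embeds in \(\Hom_A(N,T)\), which is a quotient of \(H\)
by injectivity. This is impossible, because the \(|k|\) sequences
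\((1,c,c^2,\ldots)\) are linearly independent. This proves (1).

Let \(z\) act on \(H\) by composition with \(\theta\). Injectivity gives
\(Hg=(\ker g(\theta))^\perp\) for \(g\in k[z]\). By (1) there is a
nonzero \(g_0\) for which \(Hg_0\) is minimal. Then \(Hg_0g=Hg_0\) for
all \(g\ne0\). So \(Hg_0\) modulo its torsion is a vector space over
\(k(z)\). Since \(\dim_kk(z)\ge|k|\), this space is zero. Thus \(Hg_0\)
is a torsion module, and so is \(H\).
\end{proof}

\subsection{A generic eigenvector}

Fix a transcendental element \(a\in A\). Put \(K=k(\lambda)\) and
\(A_K=A\otimes_kK\). The left ideal \(A_K(a-\lambda)\) is proper.
Otherwise \(y(a-\lambda)=f(\lambda)\) for some \(y\in A[\lambda]\) and
some nonzero \(f\in k[\lambda]\). Letting \(\lambda\) act on \(A\) as
right multiplication by \(a\), and applying both sides to \(1\), would
give \(f(a)=0\).

So there is a simple \(A_K\)-module \(S\) with a vector \(v\ne0\) such
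that \(av=\lambda v\). Put
\[
 P=Av\subseteq S .
\]
Since \(\lambda xv=xav\) for \(x\in A\), the cyclic \(A\)-module \(P\) is
stable under \(\lambda\). It spans \(S\) over \(K\). The vectors
\((\lambda-\mu)^{-1}v\), for \(\mu\in k\), are linearly independent over
\(k\), so at most \(\kappa\) of them lie in \(P\). Hence
\(P\ne(\lambda-\mu)P\) for almost all \(\mu\).

By a \emph{quotient at \(\mu\)} we mean an \(A\)-linear surjection
\(\varphi\colon P\to T\) onto a simple module that kills
\((\lambda-\mu)P\). Such quotients exist for almost all \(\mu\). Each
satisfies \(\varphi(v)\ne0\) and \(a\varphi(v)=\mu\varphi(v)\).

Write \(r\mapsto\dot r\) for the derivation \(1\otimes d/d\lambda\) of
\(A_K\). Let \(E=S\oplus S\), with the \(A_K\)-action
\[
 r(s,s')=(rs,\ rs'+\dot rs).
\]
The Leibniz rule makes this a module, and there is an exact sequence
\begin{equation}\label{eq:extension}
 0\longrightarrow 0\oplus S\longrightarrow E\longrightarrow S
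 \longrightarrow0 .
\end{equation}

\subsection{The split case}

\begin{proposition}\label{prop:split}
Suppose that \eqref{eq:extension} splits. For almost all \(\mu\) and
every quotient \(\varphi\colon P\to T\) at \(\mu\), the module \(T\) is
not injective.
\end{proposition}

\begin{proof}
A section has the form \(s\mapsto(s,\nabla s)\), where
\(\nabla(rs)=r\nabla s+\dot rs\). In particular \(\nabla\) is
\(A\)-linear. Choose a nonzero \(f\in k[\lambda]\) with
\(f\nabla v\in P\). Then \(\theta=f\nabla\) restricts to an endomorphism
of the \(A\)-module \(P=Av\), and
\[
 \theta\bigl((\lambda-\mu)^mp\bigr)
 =mf(\lambda)(\lambda-\mu)^{m-1}p+(\lambda-\mu)^m\theta p
 \qquad(m\ge1,\ p\in P).
\]
Let \(f(\mu)\ne0\) and let \(\varphi\) be a quotient at \(\mu\). Repeated
use of this formula gives
\[
 \varphi\theta^n\bigl((\lambda-\mu)^mv\bigr)=
 \begin{cases}0&\text{if }n<m,\\
 m!\,f(\mu)^m\varphi(v)&\text{if }n=m.\end{cases}
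\]
The last vector is nonzero in characteristic zero. So if \(g\) has
degree \(m\), then \(\varphi\circ g(\theta)\) does not kill
\((\lambda-\mu)^mv\). By Lemma~\ref{lem:small}(2), \(T\) is not
injective.
\end{proof}

\subsection{The nonsplit case}

Put \(u=(v,0)\) and \(w=(0,v)\). If \eqref{eq:extension} does not split,
then \(0\oplus S\) is the only nonzero proper submodule of \(E\). Hence
\(u-xw\) generates \(E\) for every \(x\in A\). In order to specialize
\(\lambda\), we need to control the denominators in this statement for
all \(x\) at once.

\begin{lemma}\label{lem:uniform}
Suppose that \eqref{eq:extension} does not split. For each
finite-dimensional subspace \(V\) of \(A\) there is a nonzero
\(g_V\in k[\lambda]\) such that
\[
 g_Vw\in A[\lambda](u-xw)\qquad\text{for all }x\in V .
\]
\end{lemma}

\begin{proof}
Let \(x_1,\ldots,x_n\) be a basis of \(V\), let \(t=(t_1,\ldots,t_n)\) be
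central indeterminates, and put \(x(t)=\sum t_ix_i\). We claim that
\(u-x(t)w\) generates the \(A_K[t]\)-module \(E[t]=E\otimes_KK[t]\).

If not, \(E[t]\) has a simple quotient \(U\) in which this element
vanishes. The image of \(E\) in \(U\) is a nonzero \(A_K\)-module of
finite length. So the socle of \(U\) over \(A_K\) is nonzero. It is
stable under each \(t_i\), and hence equals \(U\). Since \(E\) is not
semisimple, the map \(E\to U\) is not injective, and so it kills \(w\).
It then kills \(u\) as well. This is a contradiction, because \(u\) and
\(w\) generate \(E[t]\).

Thus \(w\in A_K[t](u-x(t)w)\). Clearing denominators gives
\(g_Vw=y(t)(u-x(t)w)\) with \(0\ne g_V\in k[\lambda]\) and
\(y(t)\in A[\lambda][t]\). Now substitute scalars from \(k\) for the
\(t_i\).
\end{proof}

\begin{proposition}\label{prop:nonsplit}
Suppose that \eqref{eq:extension} does not split. For almost all
\(\mu\) and every quotient \(\varphi\colon P\to T\) at \(\mu\), the module
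\(T\) is not injective.
\end{proposition}

\begin{proof}
Let \(V\) run through the spans of the finite subsets of a basis of
\(A\). There are at most \(\kappa\) such spaces, so almost every \(\mu\)
is a root of no \(g_V\). Fix such a \(\mu\), and suppose that
\(\varphi\colon P\to T\) is a quotient at \(\mu\) with \(T\) injective.

Multiplication by \(\lambda-\mu\) is injective on \(P\). So there is an
\(A\)-linear map \(\psi\colon P\to T\) with
\(\psi((\lambda-\mu)p)=\varphi(p)\) for all \(p\in P\). On the
\(A[\lambda]\)-submodule \(P\oplus P\) of \(E\), define
\(\chi(p,p')=\varphi(p')-\psi(p)\). This map is \(A\)-linear, and
\[
 \chi\bigl(\lambda(p,p')\bigr)=\chi(\lambda p,\lambda p'+p)
 =\mu\varphi(p')+\varphi(p)-\mu\psi(p)-\varphi(p)=\mu\chi(p,p').
\]
Hence \(\chi\) is \(A[\lambda]\)-linear when \(\lambda\) acts on \(T\) as
\(\mu\). The vector \(\chi(w)=\varphi(v)\) generates \(T\), so
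\(\chi(u-xw)=0\) for some \(x\in A\). Choose \(V\) containing \(x\).
Lemma~\ref{lem:uniform} gives \(g_V(\mu)\varphi(v)=0\), a
contradiction.
\end{proof}

Propositions~\ref{prop:split} and~\ref{prop:nonsplit} together prove
Theorem~\ref{thm:eigen}.

\section{Left Jacobson algebras and V-rings}\label{sec:converse}

\subsection{Primitive factor rings}

\begin{lemma}\label{lem:faithful}
A faithful simple module over a left Jacobson ring is injective.
\end{lemma}

\begin{proof}
Let \(T\) be a faithful simple \(A\)-module that is not injective.
Choose \(u\notin T\) in its injective hull. Every nonzero submodule of
\(Au\) contains \(T\) and so is faithful. Thus \(Au\) is prime, and
\(\Ann(u)\) is a prime left ideal. Since \(Au\) is not simple, all its
maximal submodules contain \(T\). So \(\Ann(u)\) is not an intersection
of maximal left ideals.
\end{proof}

\begin{lemma}\label{lem:artinian}
Let \(k\) and \(A\) be as in Section~\ref{sec:eigen}. Suppose that \(A\)
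has a faithful injective simple module \(T\), and a nonzero idempotent
\(e\) such that \(eAe\) is algebraic. Then \(A\) is a matrix ring over an
algebraic division algebra.
\end{lemma}

\begin{proof}
If \(e_1,e_2,\ldots\) were nonzero orthogonal idempotents, the common
kernels of \(e_1,\ldots,e_n\) on \(T\) would decrease strictly with
\(n\). This contradicts Lemma~\ref{lem:small}(1) for \(P=A\). So \(A\)
has no infinite set of orthogonal idempotents, and \(eAe\) contains a
primitive idempotent \(f\).

The algebra \(fAf\) is algebraic and has only trivial idempotents, so
each of its elements is nilpotent or invertible. Its nonunits
therefore lie in its Jacobson radical, which is zero because \(A\) is
primitive. Hence \(fAf\) is a division algebra, and \(A\) has nonzero
socle. A primitive ring with nonzero socle and no infinite set of
orthogonal idempotents is simple Artinian. Thus \(A\) is a matrix ring
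over \(fAf\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Semiprime ideals are intersections of prime ideals, and the hypotheses
pass to factor rings. So we may assume that \(A\) is prime. Given
\(0\ne c\in A\), we must find an ideal \(\mathfrak m\) of the stated kind
with \(c\notin\mathfrak m\).

The zero left ideal is prime, so \(A\) has zero Jacobson radical. Hence
\(AcA\) contains an element \(b\) that is not nilpotent. Let
\(\mathfrak m\) be maximal among the ideals containing no power of
\(b\). Then \(c\notin\mathfrak m\). Replace \(A\) by \(A/\mathfrak m\), so
that every nonzero ideal contains a power of \(b\). A simple module on
which \(b\) does not act nilpotently is now faithful, and hence
injective by Lemma~\ref{lem:faithful}. In particular this applies when
\(b\) has a nonzero eigenvalue. By Theorem~\ref{thm:eigen}, \(b\) is
algebraic.

Since \(b\) is not nilpotent, \(\bigcap_nb^nk[b]\) contains a nonzero
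idempotent \(e\). It lies in every nonzero ideal of \(A\). So every
simple module \(T\) with \(eT\ne0\) is faithful and injective. Such a
module exists, because \(e\) is not in the Jacobson radical. If an
element of \(eAe\) has a nonzero eigenvalue on a simple module \(T\),
then \(eT\ne0\). A second application of Theorem~\ref{thm:eigen} shows
that \(eAe\) is algebraic, and Lemma~\ref{lem:artinian} applies.

Finally, algebraic division algebras over \(\mathbb R\) or over an
algebraically closed field are finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Condition (3) is left-right symmetric and implies (1) and (2)
\cite[Theorem~6.2 and Proposition~6.18]{Goodearl}. Assume (1). By
Theorem~\ref{thm:eigen}, \(A\) is algebraic. By
Lemma~\ref{lem:artinian} with \(e=1\), its left primitive factor rings
are Artinian. A left V-ring with this property is regular
\cite{Baccella}. So (1) implies (3), and by symmetry so does (2).

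Let \(A\) be a finitely generated real or complex left V-ring. Each
maximal ideal \(\mathfrak m\) has finite codimension, and so is
finitely generated as a left ideal. Since \(A\) is regular,
\(\mathfrak m=Ae_{\mathfrak m}\) for an idempotent \(e_{\mathfrak m}\),
which is central because \(A\) is semiprime. The sum of the
finite-dimensional simple ideals \(A(1-e_{\mathfrak m})\) lies in no
maximal ideal. Hence finitely many of them sum to \(A\). The converse
is clear.
\end{proof}

\subsection{The hypotheses on the field}

Cozzens's rings of differential operators \cite{Cozzens} are simple
V-domains of characteristic zero that are not division rings. So the
bound on the dimension cannot be dropped. Extending scalars in his
skew Laurent polynomial example shows that the restriction on the
characteristic is also needed.

\begin{example}\label{ex:charp}
Let \(k\) be an uncountable purely transcendental extension of
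\(\mathbb F_p\). Put \(L=\overline{\mathbb F}_p\otimes k\) and
\(L_n=\mathbb F_{p^n}\otimes k\), and let \(\sigma\) act on the field
\(L\) by the Frobenius map on the first factor. Then
\(A=L[x^{\pm1};\sigma]\) is a principal ideal domain of countable
dimension over \(k\), and is not a division ring. To see that it is a
left V-ring, we show that \(fS=S\) for every simple module \(S\) and
every nonzero \(f\in A\).

The space \(S\) is finite-dimensional over \(L\). Choose \(n\) so that
\(L_n\) contains the coefficients of \(f\) and the entries of the matrix
of \(x\) in a basis of \(S\). The domain \(L_n[x^{\pm1};\sigma]\) is
finite over its central subring \(k[x^{\pm n}]\), so \(fA\) contains a
nonzero polynomial in \(z=x^n\) over \(k\). It is therefore enough to
show that \(S\) is divisible over \(L_n[z^{\pm1}]\).

First let \(z\) act on \(L\) as \(\sigma^n\). Each \(z^m-1\) acts
surjectively, since it does so on \(\overline{\mathbb F}_p\). Each
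element of \(L\) is killed by some \(z^m-1\), so an irreducible
polynomial dividing none of these acts bijectively. Thus \(L\) is
divisible, and so injective, over the group algebra \(L_n[z^{\pm1}]\).
Now \(S=L\otimes_{L_n}S_n\) with the diagonal action of \(z\), where
\(S_n\) is the \(L_n\)-span of the chosen basis. Tensoring with a
finite-dimensional representation preserves injectivity. Hence \(S\) is
divisible.
\end{example}

\section{Polynomial identities}\label{sec:PI}

The sufficiency of polynomial identities in Theorem~\ref{thm:PI} comes
from Cimpri\v{c}'s work, in the following form.

\begin{lemma}\label{lem:PI}
Let \(A\) be a countably generated complex algebra and \(M\) a finitely
generated prime module such that \(A/\Ann(M)\) is PI. The maximal
submodules of \(M\) have finite codimension and zero intersection.
\end{lemma}

\begin{proof}
A prime PI ring has no nonzero nil ideal. By Amitsur's theorem,
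\(A/\Ann(M)\) is therefore a Jacobson ring. Over a Jacobson PI ring,
prime submodules of finitely generated modules are intersections of
maximal submodules \cite[Theorem~C(2)]{CimpricPI}. The simple modules
are finite-dimensional by Kaplansky's theorem on primitive PI rings,
since \(\C\) is the only complex division algebra of countable
dimension.
\end{proof}

For necessity we embed \(A\) in a prime bimodule in which \(1\) is a sum
of commutators. Let \(A\) be a prime algebra with extended centroid
\(Z\) and central closure \(B=AZ\). By Martindale's lemma
\cite{Martindale}, an operator \(x\mapsto\sum b_jxc_j\) with
\(b_j,c_j\in B\) vanishes on a nonzero ideal of \(A\) if and only if
\(\sum b_j\otimes c_j=0\) in \(B\otimes_ZB\).

\begin{lemma}\label{lem:trace}
Let \(A\) be a prime complex algebra whose simple factor rings are
finite-dimensional. Let \(a_1,\ldots,a_r\in A\), and suppose that no
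nonzero finite-dimensional \(Z\)-subspace of \(B\) is stable under left
multiplication by all the \(a_i\). Then there is a prime
\(A\otimes A^{\op}\)-module with \(r\) generators whose maximal
submodules have nonzero intersection.
\end{lemma}

\begin{proof}
Let \(R\) be the image of \(A\otimes A^{\op}\) in
\(\operatorname{End}_\C(A)\). By Martindale's lemma, \(A\) is a faithful
prime \(R\)-module. Let \(d_i\in R\) be the map \(x\mapsto a_ix-xa_i\).

Suppose that \(0\ne e\in R\) and \(ed_i=0\) for all \(i\). Represent \(e\)
by a tensor \(\sum b_j\otimes c_j\in B\otimes_ZB\) in which the \(b_j\)
are independent over \(Z\), and so are the \(c_j\). Then
\(\sum_jb_ja_i\otimes c_j=\sum_jb_j\otimes a_ic_j\). Hence each
\(a_ic_j\) lies in the \(Z\)-span of the elements \(c_l\), contrary to
the hypothesis. So the map \(e\mapsto(ed_1,\ldots,ed_r)\) embeds \(R\)
in \(R^r\).

Let \(Q\) be the injective hull of the \(R\)-module \(A\). The map
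\(R\to Q\), \(e\mapsto e(1)\), extends to \(R^r\). This gives
\(y_1,\ldots,y_r\in Q\) with
\[
 \sum_i(a_iy_i-y_ia_i)=1 .
\]
The module \(M=\sum Ry_i\) contains \(A\) as an essential submodule, so
it is prime. Suppose that a maximal submodule \(N\) of \(M\) omits
\(1\). Then \(M/N\) is the bimodule \(A/(A\cap N)\), and \(A\cap N\) is a
maximal ideal of \(A\). The displayed equation makes the identity of a
complex matrix algebra a sum of commutators. Taking traces gives a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
Suppose that the prime factor rings of \(A\) are PI. A prime ideal of
\(A\otimes A^{\op}\) contracts to prime ideals of \(A\) and \(A^{\op}\),
and tensor products of PI algebras are PI. So the prime factor rings
of \(A\otimes A^{\op}\) are PI too. Over a countably generated algebra,
semiprime submodules are intersections of prime submodules
\cite[Corollary~1.3]{Cimpric}. Lemma~\ref{lem:PI} now gives the
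intersection property in (1) and the left Nullstellensatz in (2).

Assume the intersection property in (1). Then \(A\otimes A^{\op}\) is
left Jacobson, so its simple factor rings are finite-dimensional by
Theorem~\ref{main}. A simple factor ring \(A'\) of \(A\) embeds in any
simple factor ring of \(A'\otimes A^{\op}\), so \(A'\) is
finite-dimensional. To finish, we may replace \(A\) by a prime factor
ring. Let \(a_1,\ldots,a_r\) generate \(A\). By Lemma~\ref{lem:trace},
\(B\) has a nonzero left ideal of finite dimension over \(Z\). The prime
ring \(B\) acts faithfully on it, so \(A\) is PI.

Now let \(A\) be as in (2) and left Jacobson. By Theorem~\ref{main},
every locally closed prime ideal of \(A\) has finite codimension, and
hence so does every rational one. Let \(\mathfrak p\) be any prime
ideal, and let \(B\) and \(Z\) be the central closure and the extended
centroid of \(A/\mathfrak p\). An element \(z\in Z\) is determined by
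any pair \((x,zx)\) of elements of \(A/\mathfrak p\) with \(x\ne0\), so
\(|Z|=|\C|\). Write \(A=A_0\otimes_{k_1}\C\), where \(k_1\) is the
countable field generated by a system of structure constants. The
algebraic closure \(\overline Z\) is isomorphic to \(\C\) over \(k_1\).
So there is a ring isomorphism
\[
 A\otimes_\C\overline Z=A_0\otimes_{k_1}\overline Z\cong A
\]
that carries \(\overline Z\) onto \(\C\). The factor ring
\(B\otimes_Z\overline Z\) of \(A\otimes_\C\overline Z\) is prime with
extended centroid \(\overline Z\) \cite[Section~3]{EMO}. It therefore
corresponds to a rational prime ideal of \(A\), and is
finite-dimensional over \(\overline Z\). Thus \(A/\mathfrak p\) is PI.
\end{proof}

\section{The counterexample}\label{sec:example}

In this section \(k_0=\overline{\mathbb Q}\subseteq\C\), unmarked tensor
products are over \(k_0\), and \(X=\{x_1,x_2,\ldots\}\). The algebra of
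Theorem~\ref{thm:example} will be \(O\otimes\C\), where \(O\) is a
subring of the free field \(\Delta\) over \(k_0\). We first show that
generic matrices with nilpotent perturbations detect membership in
left ideals of \(\Delta\otimes\C\). We then use the remaining free
generators to make these representations irreducible, and lift them
to representations of \(\Delta\) over valued skew fields. The ring \(O\)
consists of the elements that are integral in all these lifts.
Intersections of rings of specialization in free fields were studied
by Bergman \cite{Bergman}.

\subsection{The free field}

We use the following facts from \cite{CohnSkew,CohnFir}. Let \(K\) be a
field containing \(k_0\). A square matrix over \(K\langle X\rangle\) is
\emph{full} if it does not factor through a smaller size. This holds
if and only if it is invertible at some tuple of square matrices over
\(K\). The free field \(\Delta_K\) is the universal localization of
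\(K\langle X\rangle\) at the full matrices. It is a skew field with
centre \(K\). By Cramer's rule, a square matrix over a universal
localization comes from the original ring after one adds an identity
block and multiplies on both sides by invertible matrices.

Put \(\Delta=\Delta_{k_0}\) and \(B=\Delta\otimes\C\). The skew field
\(\Delta\) is countable.

\begin{lemma}\label{lem:noetherian}
For every field \(K\supseteq k_0\), the ring \(\Delta\otimes K\) is a
simple hereditary Noetherian domain contained in \(\Delta_K\).
\end{lemma}

\begin{proof}
The ring is simple because \(\Delta\) has centre \(k_0\). It is the
universal localization of \(K\langle X\rangle\) at the full matrices
over \(k_0\langle X\rangle\). These remain full over \(K\), so the ring
maps to \(\Delta_K\), injectively by simplicity. Universal localizations
of hereditary rings are hereditary \cite{BD}.

If \(K\) is finitely generated over \(k_0\), then \(\Delta\otimes K\) is
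Noetherian by the Hilbert basis theorem. In general it is a directed
union of Noetherian domains, and so an Ore domain. Write a nonzero
one-sided ideal as a direct summand of a free module. All but finitely
many coordinate maps kill a given nonzero element of the ideal. By the
Ore condition they kill the whole ideal. So the ideal is finitely
generated.
\end{proof}

\subsection{Generic matrices}

For \(j\ge1\), let \(\xi=(\xi_1,\ldots,\xi_j)\) be generic matrices of
size \(n_j=j!\), and let \(E_j\) be the field generated over \(k_0\) by
their entries. If \(\alpha\) is full over \(K\langle X\rangle\), then
\(\det\alpha(\xi)\ne0\) for all large \(j\), as one sees from a direct
sum of copies of a tuple at which \(\alpha\) is invertible. So
evaluation at \(\xi\) extends to a homomorphism
\[
 \Delta\longrightarrow
 \prod_jM_{n_j}(E_j)\Big/\bigoplus_jM_{n_j}(E_j),
\]
and likewise for \(\Delta_K\). Fix a \(k_0\)-linear lift
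\(q\mapsto(q^{(j)})_j\) of this homomorphism to the product. By
linearity it defines \(b^{(j)}\in M_{n_j}(E_j\otimes K)\) for
\(b\in\Delta\otimes K\). Any equation between elements of
\(\Delta\otimes K\) holds between their values for all large \(j\). If
\(b\ne0\), then \(b\) is invertible in \(\Delta_K\), so
\(\det b^{(j)}\ne0\) for all large \(j\).

\begin{lemma}\label{lem:flat}
Let \(K_0=k_0(\lambda_1,\ldots,\lambda_m)\) be a rational function
field and put \(R=\Delta\otimes K_0\). Every nonprincipal ultraproduct
\(U\) of the rings \(M_{n_j}(E_j\otimes K_0)\) is a faithfully flat right
\(R\)-module.
\end{lemma}

\begin{proof}
By the preceding remark on determinants, \(U\) is torsion-free. Its
finitely generated submodules embed in free modules and are
projective, by Lemma~\ref{lem:noetherian}. So \(U\) is flat. It remains
to show that \(U\otimes_RR/J\ne0\) for every nonzero proper left ideal
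\(J\).

The ring \(R\) is a central localization of \(\Delta[\lambda]\). By the
syzygy theorem, its finitely generated modules have finite free
resolutions. Hence the projective module \(J\) is stably free, and
\(R/J\cong R^d/R^d\alpha\) for a square matrix \(\alpha\) that is
invertible over \(\Delta_{K_0}\). Using Cramer's rule and clearing
denominators, we may assume that \(\alpha\) has entries in
\(k_0[\lambda]\langle X\rangle\).

Suppose that \(U\otimes_RR/J=0\). Then \(\alpha(\xi)\) is defined and
invertible over \(E_j\otimes K_0\) for all \(j\) in an infinite set
\(\Gamma\). The ring \(E_j\otimes K_0\) is the localization of
\(k_0[\xi,\lambda]\) at the nonzero products \(h(\xi)c(\lambda)\). Thus
\[
 \det\alpha(\xi)=h_j(\xi)c_j(\lambda)\ne0\qquad(j\in\Gamma)
\]
for some polynomials \(h_j,c_j\). Fix \(i\in\Gamma\) and put \(c=c_i\).
For \(j>i\) in \(\Gamma\), substitute the direct sum of \(j!/i!\) copies
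of the generic tuple of size \(n_i\). This shows that \(c_j\) is a scalar
multiple of a power of \(c\). So \(\alpha(\xi)\) is invertible over
\(E_j[\lambda,c^{-1}]\).

On the other hand, the cokernel of \(\alpha\) over
\(\Delta[\lambda,c^{-1}]\) is nonzero, since it localizes to \(R/J\).
Let \(V\) be a simple quotient of it. Simple modules over a polynomial
ring in finitely many central variables over a skew field are
finite-dimensional over that skew field \cite{AS}. So \(V\) is a row
space \(\Delta^r\), on which \(\lambda_1,\ldots,\lambda_m,c^{-1}\) act
through right multiplication by commuting matrices over \(\Delta\). The
images of the standard generators form a nonzero column \(u\in V^d\)
with \(\alpha u=0\). These data are described by finitely many equations
in \(\Delta\). For large \(j\), evaluating them gives a module over
\(M_{n_j}(E_j[\lambda,c^{-1}])\) and a column \(u^{(j)}\ne0\) over it
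with \(\alpha(\xi)u^{(j)}=0\). This contradicts the invertibility of
\(\alpha(\xi)\).
\end{proof}

Take one commuting variable for each entry of \(\xi\), and arrange
these variables in matrices \(\eta=(\eta_1,\ldots,\eta_j)\). For a field
\(F\), let \(\Lambda_e(F)\) be the quotient of \(F[\eta]\) by the \(e\)th
powers of all the variables. A \(k_0\)-embedding
\(\varphi\colon E_j\to\C\) gives a surjective homomorphism
\[
 \tau_{\varphi,e}\colon E_j\otimes\C\longrightarrow\Lambda_e(\C),
 \qquad f(\xi)\otimes z\longmapsto zf(\varphi(\xi)+\eta).
\]
Its kernel is generated by the \(e\)th powers of the entries of
\(\xi-\varphi(\xi)\). We apply it to matrices entrywise.

\begin{proposition}\label{prop:detect}
Let \(G\) be a finite subset of \(B\) and let \(w\in B\setminus BG\). For
every sufficiently large \(j\) there is an embedding \(\varphi\) with the
following property. For every sufficiently large \(e\), some
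\(v\in\Lambda_e(\C)^{n_j}\) satisfies
\begin{equation}\label{eq:detect}
 \tau_{\varphi,e}(g^{(j)})v=0\quad(g\in G),\qquad
 \tau_{\varphi,e}(w^{(j)})v\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
Put \(C_j=E_j\otimes\C\). We first show that
\(w^{(j)}\notin M_{n_j}(C_j)G^{(j)}\) for all large \(j\). Choose a
finitely generated extension \(K\subseteq\C\) of \(k_0\) with
\(G\cup\{w\}\subseteq\Delta\otimes K\). It is finite over a rational
function field \(K_0\). Suppose that membership holds for infinitely
many \(j\). A \(K\)-linear projection \(\C\to K\) shows that it holds over
\(E_j\otimes K\) for these \(j\). Form \(U\) as in Lemma~\ref{lem:flat},
with an ultrafilter containing this set of indices. Then the image of
\(w\) lies in \((U\otimes_{K_0}K)G\). Since \(U\otimes_{K_0}K\) is
faithfully flat over \(\Delta\otimes K\), we get
\(w\in(\Delta\otimes K)G\), a contradiction.

The ring \(C_j\) is commutative and Noetherian. By Krull's intersection
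theorem there are a maximal ideal \(\mathfrak n\) and an integer \(e_0\)
with
\[
 w^{(j)}\notin M_{n_j}(C_j)G^{(j)}+M_{n_j}(\mathfrak n^{e_0}).
\]
Since \(C_j\) has countable dimension, \(C_j/\mathfrak n=\C\). Let
\(\varphi\) be the induced embedding of \(E_j\). For \(e\ge e_0\) we have
\(\ker\tau_{\varphi,e}\subseteq\mathfrak n^{e_0}\). So the image of
\(w^{(j)}\) in \(M_{n_j}(\Lambda_e(\C))\) is outside the left ideal
generated by the image of \(G^{(j)}\). This matrix ring is a Frobenius
algebra, so each of its left ideals is a left annihilator. Some matrix
is therefore killed on the left by the image of \(G^{(j)}\) and not by
the image of \(w^{(j)}\). Take for \(v\) a suitable column of it.
\end{proof}

Fix a countable algebraically closed subfield \(\Omega\subseteq\C\) of
infinite transcendence degree. List the countably many pairs \((G,w)\)
as in Proposition~\ref{prop:detect} with
\(G\cup\{w\}\subseteq\Delta\otimes\Omega\). For each \(j\), choose
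\(e_j\ge1\) large enough for all those among the first \(j\) pairs to
which the proposition applies at \(j\). Then for each listed pair and
all large \(j\), condition~\eqref{eq:detect} can be satisfied with
\(e=e_j\).

\subsection{The algebra}

The monomials in \(\eta\) identify \(\Lambda_{e_j}(E_j)^{n_j}\) with
\(E_j^{N_j}\) for some \(N_j\). Thus
\(M_{n_j}(\Lambda_{e_j}(E_j))\subseteq M_{N_j}(E_j)\). Let
\(\tau_j\colon E_j\to\Lambda_{e_j}(E_j)\) be the homomorphism
\(f(\xi)\mapsto f(\xi+\eta)\). Define
\[
 \rho_j\colon k_0\langle X\rangle\longrightarrow M_{N_j}(E_j)
\]
by sending \(x_i\) to \(\xi_i+\eta_i\) for \(i\le j\), and sending the
remaining generators to matrix units, each of which is used at least
once.

Next we need a valued skew field with commutative residue field. The
algebra
\[
 E_j[\varepsilon]\langle p_1,p_2\rangle/(p_1p_2-p_2p_1-\varepsilon),
\]
with \(\varepsilon\) central, is the enveloping algebra of the
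Heisenberg Lie algebra. It is a Noetherian domain, and modulo
\(\varepsilon\) it is the polynomial ring \(E_j[p_1,p_2]\). So the
\(\varepsilon\)-adic order extends to a discrete valuation of its skew
field of fractions. Let \(D_j\) be the completion and \(W_j\) its
valuation ring. Then \(F_j=W_j/\varepsilon W_j\) is the countable field
\(E_j(p_1,p_2)\). Since \(1\) is a commutator in \(D_j\) and the
characteristic is zero, \(D_j\) has infinite dimension over its centre.

\begin{lemma}\label{lem:lift}
There is a \(k_0\)-algebra homomorphism
\(\iota_j\colon\Delta\to M_{N_j}(D_j)\) such that
\(\iota_j(x)-\rho_j(x)\in\varepsilon M_{N_j}(W_j)\) for all \(x\in X\).
\end{lemma}

\begin{proof}
Let \(Y\) be the product over \(x\in X\) of the cosets
\(\rho_j(x)+\varepsilon M_{N_j}(W_j)\). It is completely metrizable. We
need a point of \(Y\) at which all full matrices over
\(k_0\langle X\rangle\) are invertible. There are countably many such
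matrices \(\alpha\), and each is invertible on an open subset of \(Y\).
By Baire's theorem it suffices to show that this subset is dense.

Let \(Z\) be the centre of \(D_j\). The matrix \(\alpha\) is invertible at
a tuple of matrices over \(k_0\), so it remains full over the free
\(D_j\)-ring on \(X\) in which \(Z\) is central. Since \(Z\) and
\([D_j:Z]\) are infinite, Cohn's specialization lemma
\cite[Section~6.2]{CohnSkew} gives a tuple \(z\) in \(D_j\) at which
\(\alpha\) is invertible. Regard its entries as scalar matrices.

Given \(y\in Y\), replace \(y\) by \(y+s(z-y)\) in the finitely many
coordinates that occur in \(\alpha\), where \(s\) is a central
indeterminate. The value of \(\alpha\) is then a matrix over the
principal ideal domain \(D_j[s]\) that is invertible at \(s=1\). Its
cokernel is a torsion module, and so is finite-dimensional over
\(D_j\). Hence the matrix is singular at only finitely many values
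\(s\in Z\). Taking \(s=\varepsilon^t\) with \(t\) large gives points of
\(Y\) arbitrarily close to \(y\) at which \(\alpha\) is invertible.
\end{proof}

Put \(O_j=\iota_j^{-1}(M_{N_j}(W_j))\), and let
\(\pi_j\colon O_j\to M_{N_j}(F_j)\) be the reduction of \(\iota_j\)
modulo \(\varepsilon\). It extends \(\rho_j\). For every \(q\in\Delta\),
\begin{equation}\label{eq:almost}
 q\in O_j\quad\text{and}\quad\pi_j(q)=\tau_j(q^{(j)})
 \qquad\text{for all large }j .
\end{equation}
Indeed, the elements satisfying \eqref{eq:almost} form a subring
containing \(k_0\langle X\rangle\). If \(\alpha\) is full, then
\(\rho_j(\alpha)=\tau_j(\alpha(\xi))\) is invertible for large \(j\), so
\(\iota_j(\alpha)\) is invertible over \(W_j\). The subring therefore
contains the entries of \(\alpha^{-1}\), and equals \(\Delta\).

Define
\[
 O=\bigcap_jO_j,\qquad A=O\otimes\C\subseteq B,\qquad
 \mathfrak p_j=O\cap\ker\pi_j .
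\]
The algebra \(A\) is a domain of countable dimension containing
\(\C\langle X\rangle\). Each \(O/\mathfrak p_j\) is PI, so
\(\mathfrak p_j\ne0\).

\begin{lemma}\label{lem:denominators}
For every finite subset \(Q\) of \(B\) there is a nonzero ideal
\(I=(\mathfrak p_1\cdots\mathfrak p_m)^t\) of \(O\) with
\(IQ\subseteq A\) and \(QI\subseteq A\).
\end{lemma}

\begin{proof}
We may assume that \(Q\subseteq\Delta\). By \eqref{eq:almost} there is
an \(m\) with \(Q\subseteq O_j\) for \(j>m\). Choose \(t\) such that
\(\varepsilon^t\iota_j(Q)\subseteq M_{N_j}(W_j)\) for \(j\le m\). For
these \(j\) we have \(\iota_j(I)\subseteq\varepsilon^tM_{N_j}(W_j)\). So
\(IQ\) and \(QI\) lie in every \(O_j\). The ideal \(I\) is nonzero because
\(O\) is a domain.
\end{proof}

\subsection{The left Nullstellensatz}

\begin{lemma}\label{lem:generators}
Let \(K\subseteq\C\) be finitely generated over \(k_0\). Every left ideal
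\(J\) of \(\Delta\otimes K\) has a finite generating set \(G\) such that
\[
 BJ\cap(O_j\otimes\C)=(O_j\otimes\C)G\qquad\text{for all large }j .
\]
\end{lemma}

\begin{proof}
Write \(K=k_0(z_1,\ldots,z_m)\), and let \(J_0\) be the preimage of \(J\)
under the map \(\Delta[\lambda_1,\ldots,\lambda_m]\to\Delta\otimes K\)
sending \(\lambda_i\) to \(z_i\). Take a finite monic Gr\"obner basis
\(G_0\) of the left ideal \(J_0\), and let \(G\) be its image. Then \(G\)
generates \(J\). For large \(j\) the coefficients of \(G_0\) lie in
\(O_j\). Division by \(G_0\) then stays within \(O_j[\lambda]\), so
\(J_0\cap O_j[\lambda]=O_j[\lambda]G_0\). Clearing denominators from
\(k_0[z_1,\ldots,z_m]\) gives \(J\cap(O_j\otimes K)=(O_j\otimes K)G\).
Now extend scalars from \(K\) to \(\C\).
\end{proof}

\begin{proposition}\label{prop:prime}
Let \(L\) be a prime left ideal of \(A\) and let \(w\in A\setminus L\).
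Some maximal left ideal of finite codimension contains \(L\) and omits
\(w\).
\end{proposition}

\begin{proof}
Let \(\mathfrak p=\Ann(A/L)\), a prime ideal. Suppose first that
\(\mathfrak p\ne0\). Since \(B\) is simple, \(1=\sum b_iz_ib_i'\) with
\(b_i,b_i'\in B\) and \(z_i\in\mathfrak p\).
Lemma~\ref{lem:denominators}, applied to the \(b_i\) and \(b_i'\), gives
\(I^2\subseteq\mathfrak p\). So \(\mathfrak p\) contains one of the ideals
\(\mathfrak p_j\otimes\C\). Then \(A/\mathfrak p\) is PI, and
Lemma~\ref{lem:PI} applies.

Now let \(\mathfrak p=0\). If \(w\in BL\), then \(Iw\subseteq L\) for a
nonzero ideal \(I\) of \(O\), by Lemma~\ref{lem:denominators}. The ideal
\(I\otimes\C\) would kill a nonzero submodule of the faithful prime
module \(A/L\). Hence \(w\notin BL\).

By Lemma~\ref{lem:noetherian}, \(BL\) is finitely generated. So there
are a finitely generated extension \(K\subseteq\C\) of \(k_0\) and a left
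ideal \(J\) of \(\Delta\otimes K\) with \(BL=BJ\) and
\(w\in\Delta\otimes K\). Some automorphism of \(\C\) over \(k_0\) carries
\(K\) into \(\Omega\). It induces compatible semilinear automorphisms of
\(A\) and \(B\), which preserve the statement to be proved. We may thus
assume that \(K\subseteq\Omega\).

Take \(G\) from Lemma~\ref{lem:generators}. Then \((G,w)\) is one of the
listed pairs. Choose \(j\) so large that \(L\subseteq(O_j\otimes\C)G\),
that \eqref{eq:almost} holds for the elements of \(\Delta\) occurring in
\(G\) and \(w\), and that \eqref{eq:detect} holds with \(e=e_j\) for some
\(\varphi\) and \(v\). Extend \(\varphi\) to an embedding \(F_j\to\C\).
Composing with \(\pi_j\) and extending linearly gives a representation
\[
 \sigma\colon O_j\otimes\C\longrightarrow M_{N_j}(\C).
\]
On \(\C^{N_j}=\Lambda_{e_j}(\C)^{n_j}\), each \(b\in G\cup\{w\}\) acts as
\(\tau_{\varphi,e_j}(b^{(j)})\). Hence \(\sigma(L)v=0\) and
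\(\sigma(w)v\ne0\). The set \(\sigma(X)\) contains all the matrix units,
so \(\C^{N_j}\) is a simple \(A\)-module. The annihilator of \(v\) in \(A\)
is the required left ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Property (a) holds in \(A\) by \cite[Corollary~1.3]{Cimpric}.
Proposition~\ref{prop:prime} gives (b). It also gives (c), because
maximal left ideals are prime.
\end{proof}

\subsection{Remarks on the construction}

\begin{remark}[The nilpotent perturbations]
If all \(e_j\) were \(1\), then \(x_1\) would be diagonalizable in each
representation \(\sigma\). For a transcendental number \(\lambda\), these
representations could not separate \(x_1-\lambda\) from the prime left
ideal \(A\cap B(x_1-\lambda)^2\). The variables \(\eta\) supply the
Jordan blocks that are needed.
\end{remark}

\begin{remark}[Bimodules]
By Lemmas~\ref{lem:noetherian} and~\ref{lem:denominators}, \(A\) is an
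Ore domain with skew field of fractions \(\Delta_\C\). So its extended
centroid is \(\C\). Lemma~\ref{lem:trace}, with \(r=1\) and \(a_1=x_1\),
shows that \(A\otimes A^{\op}\) is not left Jacobson.
\end{remark}

\begin{remark}[What remains open]\label{rem:open}
The construction uses infinitely many generators. We do not know
whether a finitely generated prime left Jacobson complex algebra must
be PI. We also do not know whether (b) implies (c) for all countably
generated complex algebras. Theorem~\ref{main} gives finite codimension
for those maximal left ideals \(L\) for which \(\Ann(A/L)\) is locally
closed.
\end{remark}

\end{document}
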